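\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\makeatletter
\def\indsym#1#2{%
  \setbox0=\hbox{$\m@th#1x$}\kern\wd0%
  \hbox to 0pt{\hss$\m@th#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$\m@th#1\smile$\hss}\kern\wd0}
\def\nindsym#1#2{%
  \setbox0=\hbox{$\m@th#1x$}\kern\wd0%
  \hbox to 0pt{\hss$\m@th#1\not$\kern1.4\wd0\hss}%
  \hbox to 0pt{\hss$\m@th#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$\m@th#1\smile$\hss}\kern\wd0}
\makeatother
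\newcommand{\ind}{\mathop{\mathpalette\indsym{}}}
\newcommand{\nind}{\mathop{\mathpalette\nindsym{}}}

\newcommand{\rest}{{\restriction}}
\renewcommand{\models}{\vDash}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ACMVF}{\mathit{ACMVF}}

\begin{document}

\title{Unidimensionality without superstability in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable theory ; continuous logic ; unidimensional theory ;
  valued field}
\subjclass[2020]{03C45 ; 03C66 ; 03C60 ; 12J25}

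\begin{abstract}
  We show that Hrushovski's theorem, that unidimensional theories are
  superstable, fails in continuous logic, even in a countable language.
  Every stable densely valued metric field is a counterexample.
  We prove that these are exactly the algebraically closed ones, and
  classify those which are $\aleph_1$-saturated.
\end{abstract}

\maketitle

\section*{Introduction}

A stable theory is \emph{unidimensional} if no two non algebraic types
are orthogonal.
Shelah asked whether such a theory must be superstable, and Hrushovski
\cite{Hrushovski} proved that it must.
Shami \cite{Shami} extended this to countable simple theories which
eliminate hyperimaginaries.
Much of the surrounding theory has been carried over to metric
structures, including Morley's theorem \cite{Morley,ShelahUsvyatsov},
forking and stable groups \cite{CFO,StabGrps}, and part of the
Baldwin--Lachlan analysis \cite{Hanson}.
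To our knowledge, the literature leaves open whether Hrushovski's
theorem carries over as well.
We show that it does not.

Call a non Archimedean valued field $K$ \emph{densely valued} if
$|K^\times|$ is dense in $\bR^{>0}$.
Following Ben Yaacov \cite{MVF}, a complete valued field is viewed as
a metric structure, in a countable language, through its projective
line $K\bP^1$.

\begin{mainthm}
  Let $K$ be a complete densely valued field and $T = \Th(K\bP^1)$.
  Then the following are equivalent:
  \begin{enumerate}
  \item The theory $T$ is stable.
  \item The field $K$ is algebraically closed.
  \item The theory $T$ is unidimensional.
  \end{enumerate}
  When they hold, $T$ is not superstable.
  In fact, no non algebraic type, in any real or imaginary sort, is
  superstable.
\end{mainthm}

Thus, for instance, the theory of $\bC_p$ is a counterexample.
The implication from (i) to (ii) is the stable fields conjecture for
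densely valued metric fields.
It has no bearing on the classical conjecture, which is the case of
the trivial valuation.

The standard consequence of Hrushovski's theorem for saturated models
fails too.
A countable unidimensional classical theory has exactly one
$\aleph_1$-saturated model in each cardinal above $2^{\aleph_0}$.
For the theories above, we show that the $\aleph_1$-saturated models
of density character $\lambda$ correspond to the uncountable cardinals
$\kappa$ such that $\kappa^{\aleph_0} = \lambda$.
So uniqueness holds for a proper class of cardinals and fails for
another (Corollary~\ref{cor:Spectrum}).

The theories themselves are not new.
Algebraically closed metric valued fields were introduced in
\cite{MVF}, where they are shown to eliminate quantifiers and to be
stable and not superstable.
What we add is the analysis of orthogonality, the failure of
superstability on every type, the converse to stability, and the
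classification of $\aleph_1$-saturated models.
The description of $1$-types by balls is classical \cite{Berkovich}.
The role we give to the generic type of the valuation ring parallels
its role in the theory of stable domination of Haskell, Hrushovski and
Macpherson \cite{HHM}.
In classical logic that type is orthogonal to the value group.
Here the values are truth values rather than elements of a sort, and
this second dimension disappears.

\section{General reminders}

We use continuous logic as presented in \cite{CFO}.
Given a complete theory $T$, all parameter sets and models are small
and lie in a monster model $\fM$.
Parameters and types may be in real or imaginary sorts.
Every imaginary is definable over a countable tuple of real elements.

We shall use the following without further comment.

\begin{fct}[\cite{CFO}, {\cite[Section~2]{StabGrps}}]
  \label{fct:Forking}
  Let $T$ be stable.
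  \begin{enumerate}
  \item Non forking independence $\ind$ is invariant, symmetric and
    transitive, and satisfies finite character and extension.
  \item We have $a \ind_A a$ if and only if $a \in \acl^{eq}(A)$.
  \item Types over $\acl^{eq}(A)$, and in particular types over
    models, are stationary.
  \item An $A$-invariant type over $\fM$ does not fork over $A$.
  \end{enumerate}
\end{fct}

If $p$ is a type over a model $M$ and $B \supseteq M$, then $p\rest^B$
denotes its non forking extension to $B$.

\begin{dfn}
  Let $T$ be stable, and let $p$ and $q$ be types over models $M$ and
  $M'$.
  \begin{enumerate}
  \item The types $p$ and $q$ are \emph{orthogonal} if $a \ind_N b$
    for every model $N \supseteq M \cup M'$ and all
    $a \models p\rest^N$, $b \models q\rest^N$.
  \item The type $p$ is \emph{superstable} if, for all sufficiently
    large $\lambda$ and every model $N \supseteq M$ of density
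    character at most $\lambda$, the set of all extensions of $p$ to
    $N$ has density character at most $\lambda$.
    Here the distance between two types is the least distance between
    their realisations.
  \end{enumerate}
  A theory is \emph{unidimensional} if it is stable and no two non
  algebraic types over models are orthogonal.
\end{dfn}

A theory is superstable if it is $\lambda$-stable, with respect to the
same distance, for all sufficiently large $\lambda$.
Every type of a real element in such a theory is superstable.

We turn to valued fields.
All valuations are non Archimedean absolute values
$|{\cdot}|\colon K \to \bR^{\geq 0}$.
We write $\cO_K$ for the valuation ring and $B(c,r)$ for the closed
ball of radius $r$ around $c$.
The field is \emph{spherically complete} if every decreasing sequence
of closed balls has non empty intersection.

Points of $K\bP^1 = K \cup \{\infty\}$ are written $[a:a^*]$, where
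$\max(|a|,|a^*|) = 1$.
The language has a constant $\infty$ and, for each
$P \in \bZ[\bar X]$, a predicate
\begin{gather*}
  \|P(\bar x)\| = |P^h(\bar x,\bar x^*)|,
\end{gather*}
where $P^h$ is obtained by homogenising $P$ in each variable
separately.
The distance is $d(x,y) = \|x-y\|$, and agrees with $|x-y|$ on
$\cO_K$.

\begin{fct}[{\cite[Sections~1 and~2]{MVF}}]
  \label{fct:MVF}
  The structures $K\bP^1$, for $K$ complete, form an elementary class.
  So do those for which $K$ is moreover algebraically closed and non
  trivially valued.
  The theory $\ACMVF$ of the latter class eliminates quantifiers and
  is stable.
\end{fct}

We identify a model $K\bP^1$ with the field $K$, and note that
automorphisms of the one are isometric automorphisms of the other.
For $c \in K$ and $r \geq 0$, each of $|x-c| \leq r$ and $|x-c| = r$ is
a closed condition on $x$, which excludes $\infty$.
Indeed, these compare $d(x,c)$ with $r\, d(x,\infty)\, d(c,\infty)$.

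Quantifier elimination has two consequences which we shall need.
First, a completion of $\ACMVF$ is determined by the valued prime
field.
Second, since polynomials over a model $M$ split into linear factors,
the type over $M$ of a field element $a$ is determined by the function
$c \mapsto |a-c|$ on $M$.

\begin{lem}
  \label{lem:Saturated}
  Let $K$ be complete and densely valued, with $K\bP^1$
  $\aleph_1$-saturated.
  Then $|K^\times| = \bR^{>0}$ and $K$ is spherically complete.
\end{lem}
\begin{proof}
  For $r > 0$ the condition $|x| = r$ is approximately satisfiable, by
  density.
  A decreasing sequence of closed balls gives a finitely satisfiable
  set of closed conditions with countably many parameters.
  By saturation, both are realised.
\end{proof}

\begin{lem}
  \label{lem:Nearest}
  Let $K$ be spherically complete, with $|K^\times| = \bR^{>0}$.
  Let $a \notin K$ belong to a valued extension of $K$.
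  Then there are $c \in K$ and $s \in K^\times$ such that
  $b = (a-c)/s$ satisfies
  \begin{gather*}
    |b| = 1, \qquad |b-c'| \geq 1 \quad \text{for all } c' \in K.
  \end{gather*}
  In particular, if the residue field of $K$ is algebraically closed
  then so is $K$.
\end{lem}
\begin{proof}
  Choose $c_n \in K$ such that $r_n = |a-c_n|$ decreases to
  $r = \inf_{c \in K} |a-c|$.
  The balls $B(c_n,r_n)$ are nested, so they have a common point
  $c \in K$.
  Then $|a-c| \leq r_n$ for all $n$, so $|a-c| = r$, and $r > 0$.
  Take $s \in K$ with $|s| = r$.
  Then $|b| = 1$ and $|b-c'| = |a-(c+sc')|/r \geq 1$.

  The residue of $b$ does not lie in the residue field of $K$.
  If $a$ is algebraic over $K$ then this residue is algebraic over
  that field, whence the last assertion.
\end{proof}

\section{Stable densely valued fields}

In classical logic, Johnson, Tran, Walsberg and Ye \cite{JTWY} proved
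that large stable fields, and in particular stable fields which are
complete for a non trivial valuation, are separably closed.
This does not apply directly to our situation, since stability of
$K\bP^1$ concerns only uniformly continuous predicates.
Equality, for one, is not among them.
We therefore need a witness to the order property which is bounded
away from zero.

\begin{thm}
  \label{thm:StableField}
  Let $K$ be complete, densely valued and not algebraically closed.
  Then $\Th(K\bP^1)$ is unstable.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:MVF} the hypotheses pass to elementary extensions,
  so we may assume that $K$ is $\aleph_1$-saturated.
  By Lemmas~\ref{lem:Saturated} and~\ref{lem:Nearest}, its residue
  field is not algebraically closed.
  Choose a monic polynomial
  $f = X^n + \sum_{i<n} w_iX^i \in \cO_K[X]$, with $n \geq 2$, whose
  reduction has no root in the residue field.
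  Let $F(X,X^*)$ be its homogenisation.
  Then $|F(x,x^*)| = 1$ for every $[x:x^*] \in K\bP^1$: when
  $|x^*| = 1$ this holds by the choice of $f$, and otherwise $|x| = 1$
  and the leading term dominates.

  Define
  \begin{gather*}
    Q(X,Y,Z,\bar W) = Y \Bigl( X^n + \sum_{i<n} W_iX^i \Bigr) + ZX,
    \qquad
    \varphi(y,z) = \inf_x \, \|Q(x,y,z,\bar w)\|.
  \end{gather*}
  For $a,b \in \cO_K$ we have
  \begin{gather*}
    \varphi(a,b)
    = \inf_{[x:x^*]} \bigl| aF(x,x^*) + b\,x\,(x^*)^{n-1} \bigr|.
  \end{gather*}
  If $|b| < |a|$, the first term dominates everywhere and
  $\varphi(a,b) = |a|$.
  If $|a| < |b|$, the polynomial $X + (a/b)f(X)$ reduces to $X$.
  By Hensel's Lemma it has a root in $\cO_K$, so $\varphi(a,b) = 0$.

  Choose $a_i \in K$ with
  $\frac12 < |a_0| < |a_1| < \cdots < 1$.
  Then $\varphi(a_i,a_j) = 0$ for $i<j$, and
  $\varphi(a_i,a_j) > \frac12$ for $i > j$.
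  Thus $\varphi$ has the order property.
\end{proof}

\section{The Gauss type and unidimensionality}

For the rest of the paper $T$ is a completion of $\ACMVF$, and $\fM$
is its monster model.
Consider the conditions
\begin{gather*}
  |x-c| = \max(1,|c|), \qquad c \in \fM.
\end{gather*}
They are finitely satisfiable, since the residue field is infinite.
By quantifier elimination they determine a complete type $\fg$ over
$\fM$, the \emph{Gauss type}.
It is the generic type of the type-definable additive group $\cO_\fM$.
Its restriction to a model $M$ will be denoted $\fg_M$.
Thus
\begin{gather*}
  b \models \fg_M
  \quad \Longleftrightarrow \quad
  |b| = 1 \text{ and } |b-c| \geq 1 \text{ for all } c \in M.
\end{gather*}
Since $\fg$ is invariant under all automorphisms, it is the non
forking extension of each $\fg_M$.
In particular,
\begin{gather}
  \label{eq:Independent}
  b,b' \models \fg_M \text{ and } b \ind_M b'
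  \quad \Longrightarrow \quad
  |b-b'| = 1.
\end{gather}

The relation $|x-y| < 1$ is not a closed condition, so we cannot treat
residues as imaginaries.
It is nonetheless an equivalence relation, and it detects forking.

\begin{lem}
  \label{lem:Residue}
  Let $M$ be a model, $b \models \fg_M$, and $e$ an imaginary such
  that $b \nind_M e$.
  If $b'$ has the same type as $b$ over $\acl^{eq}(Me)$, then
  $|b-b'| < 1$.
\end{lem}
\begin{proof}
  Choose a model $N \supseteq M$ with $e \in N^{eq}$ and
  $bb' \ind_{Me} N$.
  By stationarity, $b \equiv_N b'$.
  Since $b \nind_M N$, the element $b$ does not realise $\fg_N$.
  So $|b-c| < 1$ for some $c \in N$.
  Then $|b'-c| = |b-c| < 1$, and we conclude by the ultrametric
  inequality.
\end{proof}

It follows that the Gauss type has weight one.

\begin{prp}
  \label{prp:Weight}
  Let $M$ be a model, $b \models \fg_M$, and let $e$ and $f$ be
  imaginaries.
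  If $b \nind_M e$ and $b \nind_M f$, then $e \nind_M f$.
\end{prp}
\begin{proof}
  Suppose that $e \ind_M f$.
  Choose $b_1$ with the same type as $b$ over $\acl^{eq}(Me)$, such
  that $b_1 \ind_{Me} f$.
  By transitivity, $eb_1 \ind_M f$.
  Next choose $b_2$ with the same type as $b$ over $\acl^{eq}(Mf)$,
  such that $b_2 \ind_{Mf} eb_1$.
  By transitivity again, $eb_1 \ind_M fb_2$.
  Therefore $|b_1-b_2| = 1$, by \eqref{eq:Independent}.
  But Lemma~\ref{lem:Residue} gives $|b-b_1| < 1$ and $|b-b_2| < 1$,
  a contradiction.
\end{proof}

\begin{lem}
  \label{lem:Affine}
  Let $N$ be an $\aleph_1$-saturated model and $a \notin N$ a field
  element.
  Then $a$ is interdefinable over $N$ with a realisation of $\fg_N$.
\end{lem}
\begin{proof}
  By Lemmas~\ref{lem:Saturated} and~\ref{lem:Nearest} there are
  $c,s \in N$ such that $b = (a-c)/s$ realises $\fg_N$.
  An automorphism over $N$ fixes $a$ if and only if it fixes $b$.
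\end{proof}

\begin{lem}
  \label{lem:NonOrthogonal}
  Let $p$ be a non algebraic type over a model $M$, in any sort.
  Then there is a model $N_0 \supseteq M$ such that for every model
  $N \supseteq N_0$ there are $e \models p\rest^N$ and
  $b \models \fg_N$ with $e \nind_N b$.
\end{lem}
\begin{proof}
  Let $e \models p$, and let $(a_n)_{n \in \bN}$ be field elements
  over which $e$ is definable.
  Since $e \nind_M e$, by finite character there is a least $n$ such
  that $e \nind_M a_{\leq n}$.
  Let $A = Ma_{<n}$, so $e \ind_M A$ and $e \nind_A a_n$.

  Choose an $\aleph_1$-saturated model $N_0 \supseteq A$ with
  $N_0 \ind_A ea_n$.
  Then $e \ind_M N_0$, that is, $e \models p\rest^{N_0}$.
  Moreover $e \nind_{N_0} a_n$, since otherwise transitivity would
  give $e \ind_A N_0a_n$.
  In particular $a_n \notin N_0$.
  By Lemma~\ref{lem:Affine} there is $b \models \fg_{N_0}$ such that
  $e \nind_{N_0} b$.

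  Now let $N \supseteq N_0$.
  Moving $eb$ by an automorphism over $N_0$, we may assume that
  $eb \ind_{N_0} N$.
  Then $e \models p\rest^N$ and $b \models \fg_N$.
  Finally $e \nind_N b$, since otherwise $e \ind_{N_0} Nb$.
\end{proof}

\begin{thm}
  \label{thm:Unidimensional}
  Every completion of $\ACMVF$ is unidimensional.
\end{thm}
\begin{proof}
  Let $p$ and $q$ be non algebraic types over models.
  By Lemma~\ref{lem:NonOrthogonal}, over a sufficiently large model
  $N$ there are $e \models p\rest^N$, $f \models q\rest^N$ and
  $b,b' \models \fg_N$ such that $e \nind_N b$ and $f \nind_N b'$.
  Moving $fb'$ by an automorphism over $N$, we may assume that
  $b' = b$.
  By Proposition~\ref{prp:Weight}, $e \nind_N f$.
\end{proof}

\section{Failure of superstability}

The failure of superstability in \cite{MVF} comes from decreasing
sequences of balls whose radii do not tend to zero.
We record this construction in the form we need, and then transport it
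to an arbitrary type.

\begin{lem}
  \label{lem:Tree}
  Let $M$ be a model whose residue field has cardinality at least
  $\kappa$.
  Let $a \in M$ and $0 < r < 1$.
  Then for each $\eta \in \kappa^\bN$ there is a partial type
  $\pi_\eta(x)$ over $M$, given by a decreasing sequence of closed
  balls, such that:
  \begin{enumerate}
  \item If $x \models \pi_\eta$ then $|x-a| < 1$.
  \item If $x \models \pi_\eta$, $x' \models \pi_{\eta'}$ and
    $\eta \neq \eta'$, then $|x-x'| > r$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose $u_i \in \cO_M$, for $i < \kappa$, with distinct residues.
  Choose $t_n \in M$ such that $1 > |t_0| > |t_1| > \cdots > r$.
  Let
  \begin{gather*}
    a_{\eta,n} = a + \sum_{m<n} u_{\eta(m)}t_m,
    \qquad
    \pi_\eta(x)
    = \bigl\{ |x-a_{\eta,n}| \leq |t_n| \bigr\}_{n \in \bN}.
  \end{gather*}
  These balls are nested, and the first is $B(a,|t_0|)$.
  If $\eta$ and $\eta'$ first differ at $m$, then
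  $|a_{\eta,m+1}-a_{\eta',m+1}| = |t_m| > |t_{m+1}|$.
  It follows that $|x-x'| = |t_m| > r$.
\end{proof}

Next comes a uniform version of Lemma~\ref{lem:Residue}.
It says that an imaginary which forks with $b$, even if it is only
known approximately, confines $b$ to finitely many balls of some fixed
radius smaller than one.

\begin{lem}
  \label{lem:Uniform}
  Let $N$ be a model, $b \models \fg_N$, and $e$ an imaginary with
  $e \nind_N b$.
  Then there are $m \in \bN$, $\varepsilon > 0$ and $0 < r < 1$ with
  the following property.
  If $e_ib_i \equiv_N eb$ for $i < m$, and
  $d(e_i,e_j) \leq \varepsilon$ for all $i,j<m$, then
  $|b_i-b_j| \leq r$ for some $i \neq j$.
\end{lem}
\begin{proof}
  Assume not.
  Then for every cardinal $\mu$ the set of conditions
  \begin{gather*}
    x_iy_i \equiv_N eb, \qquad d(x_i,x_j) = 0, \qquad d(y_i,y_j) = 1
    \qquad (i \neq j < \mu)
  \end{gather*}
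  is approximately finitely satisfiable, and therefore consistent.
  Applying an automorphism over $N$, we obtain $(b_i)_{i<\mu}$ such
  that $b_i \equiv_{Ne} b$ and $|b_i-b_j| = 1$ for $i \neq j$.
  Take $\mu$ greater than the number of $1$-types over
  $\acl^{eq}(Ne)$.
  Then two of the $b_i$ have the same type over this set,
  contradicting Lemma~\ref{lem:Residue}.
\end{proof}

\begin{thm}
  \label{thm:Nowhere}
  In a completion of $\ACMVF$, no non algebraic type over a model is
  superstable.
\end{thm}
\begin{proof}
  Let $p$ be such a type.
  Choose $N$, $e$ and $b$ as in Lemma~\ref{lem:NonOrthogonal}, and
  then $m$, $\varepsilon$ and $r$ as in Lemma~\ref{lem:Uniform}.
  Let $\lambda \geq |N|$ be any cardinal of countable cofinality, so
  $\lambda^{\aleph_0} > \lambda$.
  By the L\"owenheim--Skolem Theorem there is a model
  $M \supseteq Nb$ of density character $\lambda$ which contains
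  $\lambda$ members of $\cO_\fM$ with distinct residues.

  Apply Lemma~\ref{lem:Tree} to $M$, with $a = b$ and
  $\kappa = \lambda$, and choose $b_\eta \models \pi_\eta$ for each
  $\eta \in \lambda^\bN$.
  Since $|b_\eta-b| < 1$ and $b \models \fg_N$, we have
  $b_\eta \models \fg_N$.
  We may therefore choose $e_\eta$ such that
  $e_\eta b_\eta \equiv_N eb$.
  Each type $p_\eta = \tp(e_\eta/M)$ extends $p$.

  Suppose that the set of extensions of $p$ to $M$ has density
  character at most $\lambda$.
  As $\lambda^{\aleph_0} > \lambda$, there are a type $q$ over $M$ and
  distinct $\eta_0,\ldots,\eta_{m-1}$ such that
  $d(p_{\eta_i},q) < \varepsilon/2$ for all $i$.
  Fix $e^* \models q$.
  For each $i$ there is an automorphism over $M$ which sends
  $e_{\eta_i}b_{\eta_i}$ to a pair $e_ib_i$ with
  $d(e_i,e^*) < \varepsilon/2$.
  Then $e_ib_i \equiv_N eb$ and $d(e_i,e_j) < \varepsilon$.
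  On the other hand $b_i$ still realises $\pi_{\eta_i}$, so
  $|b_i-b_j| > r$ for all $i \neq j$.
  This contradicts the choice of $m$, $\varepsilon$ and $r$.
  Since $\lambda$ can be taken arbitrarily large, $p$ is not
  superstable.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Theorem~\ref{thm:StableField} gives (i) $\Longrightarrow$ (ii), and
  Theorem~\ref{thm:Unidimensional} gives (ii) $\Longrightarrow$ (iii).
  The implication (iii) $\Longrightarrow$ (i) holds by definition.
  The remaining assertions follow from Theorem~\ref{thm:Nowhere}.
\end{proof}

Every classical stable theory with infinite models has a
\emph{minimal} type, namely a non algebraic stationary type all of
whose forking extensions are algebraic.
The classical analysis of a unidimensional theory proceeds in terms of
such a type.
Here there is none, nor even a \emph{regular} type, that is, a non
algebraic type orthogonal to all its forking extensions.

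\begin{cor}
  A completion of $\ACMVF$ has no regular types, and so no minimal
  types, in any sort.
\end{cor}
\begin{proof}
  Let $p$ be a regular type over a model.
  By Theorem~\ref{thm:Unidimensional} all its forking extensions are
  algebraic.
  So every extension of $p$ to a model $N$, other than $p\rest^N$, is
  realised in $N^{eq}$.
  Each sort of $N^{eq}$ has density character at most that of $N$.
  Thus $p$ is superstable, contradicting Theorem~\ref{thm:Nowhere}.
\end{proof}

\section{Saturated models}

We now identify the single dimension of an $\aleph_1$-saturated model
as the size of its residue field, and compare it with the density
character.

\begin{prp}
  \label{prp:Saturated}
  A model $K$ of $T$ is $\aleph_1$-saturated if and only if it is
  spherically complete, $|K^\times| = \bR^{>0}$, and its residue field
  is uncountable.
\end{prp}
\begin{proof}
  If $K$ is $\aleph_1$-saturated, the first two conditions hold by
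  Lemma~\ref{lem:Saturated}.
  The third holds since $K$ realises the restriction of $\fg$ to each
  of its countable subsets.

  Assume conversely that the three conditions hold.
  It is enough to realise in $K$ the type of a field element $a$ over
  a separable model $M \preceq K$.
  Let $r = \inf_{c \in M} |a-c|$.
  We may assume that $r > 0$, since otherwise $a \in M$.
  Choose $c_n \in M$ such that $|a-c_n|$ decreases to $r$, and
  $c^* \in K$ in all the balls $B(c_n,|a-c_n|)$.
  Then $|a-c^*| \leq r$.

  In $K$, the ball $B(c^*,r)$ is a disjoint union of uncountably many
  open balls of radius $r$.
  Only countably many of these meet the separable set $M$.
  Let $a'$ belong to one which does not.
  Then for every $c \in M$,
  \begin{gather*}
    |a-a'| \leq r \leq \min\bigl( |a-c|,|a'-c| \bigr).
  \end{gather*}
  Hence $|a-c| = |a'-c|$ for all $c \in M$, and $a' \equiv_M a$.
\end{proof}

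We require the following case of Kaplansky's theorem.
An extension of valued fields is \emph{immediate} if it changes
neither the value group nor the residue field.

\begin{fct}[\cite{Kaplansky}]
  \label{fct:Kaplansky}
  An algebraically closed valued field admits a spherically complete
  immediate extension, which is unique up to isometric isomorphism.
\end{fct}

\begin{thm}
  \label{thm:Saturated}
  For each uncountable cardinal $\kappa$ there is, up to isomorphism,
  exactly one $\aleph_1$-saturated model of $T$ whose residue field
  has cardinality $\kappa$.
  Its density character and its cardinality are both equal to
  $\kappa^{\aleph_0}$.
\end{thm}
\begin{proof}
  Let $P$ be the valued prime field determined by $T$.
  View $\bR^{>0}$ as a $\bQ$-vector space, and fix a basis
  $(r_j)_{j \in J}$ for a complement of the span of $|P^\times|$.
  Equip the field $P(x_i,t_j \colon i < \kappa, j \in J)$ of rational
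  functions with the valuation given on polynomials by
  \begin{gather}
    \label{eq:Monomial}
    \Bigl| \sum_{\mu,\nu} c_{\mu\nu} x^\mu t^\nu \Bigr|
    = \max_{\mu,\nu} \, |c_{\mu\nu}| \, r^\nu.
  \end{gather}
  Let $K_0$ be its algebraic closure.
  All extensions of the valuation to $K_0$ are conjugate, so $K_0$ is
  well defined up to isometric isomorphism.
  Its value group is $\bR^{>0}$, and its residue field is
  algebraically closed of cardinality $\kappa$.
  The extension of $K_0$ given by Fact~\ref{fct:Kaplansky} is
  algebraically closed by Lemma~\ref{lem:Nearest}.
  It is therefore a model of $T$, and is $\aleph_1$-saturated by
  Proposition~\ref{prp:Saturated}.

  For uniqueness, let $K$ be any model as in the statement.
  Its residue field has transcendence degree $\kappa$ over the prime
  field.
  Lift a transcendence basis to $(x_i)_{i<\kappa}$ in $\cO_K$, and
  choose $t_j \in K$ with $|t_j| = r_j$.
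  Then \eqref{eq:Monomial} holds in $K$.
  Indeed, for fixed $\nu$, algebraic independence of the residues
  gives $|\sum_\mu c_{\mu\nu}x^\mu| = \max_\mu |c_{\mu\nu}|$.
  After multiplication by $t^\nu$, the non zero sums have distinct
  values for distinct $\nu$, by the choice of the $r_j$.
  Thus $K$ contains a copy of $K_0$, of which it is a spherically
  complete immediate extension, and Fact~\ref{fct:Kaplansky} applies.

  Since $K$ is spherically complete, it realises all the partial types
  of Lemma~\ref{lem:Tree} with $M = K$, $a = 0$ and $r = \frac12$.
  So its density character is at least $\kappa^{\aleph_0}$.

  It remains to show that $K$ has at most $\kappa^{\aleph_0}$ elements.
  Fix a well-ordering of $K$.
  Given $x \in K$, let $c_\alpha$ be the least $y$ such that
  $|x-y| < |x-c_\beta|$ for all $\beta < \alpha$, and continue until
  $c_\alpha = x$.
  The real numbers $\rho_\alpha = |x-c_\alpha|$ decrease strictly, so
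  this happens at a countable stage.
  We count the possible sequences $(c_\alpha)$.

  The element $c_0$ is the least member of $K$.
  The element $c_{\alpha+1}$ is the least member of the open ball of
  radius $\rho_\alpha$ around $x$.
  This is one of the $\kappa$ open balls of that radius inside
  $B(c_\alpha,\rho_\alpha)$.
  So given $c_\alpha$ there are at most $2^{\aleph_0} \cdot \kappa$
  choices for $c_{\alpha+1}$.
  At a limit stage $c_\alpha$ is determined by the earlier terms,
  because $|x-y| < \rho_\beta$ is equivalent to
  $|c_{\beta+1}-y| < |c_{\beta+1}-c_\beta|$.
  The number of sequences is thus at most
  $\aleph_1 \cdot (2^{\aleph_0} \cdot \kappa)^{\aleph_0}
  = \kappa^{\aleph_0}$,
  and each $x$ is the last term of its own sequence.
\end{proof}

\begin{cor}
  \label{cor:Spectrum}
  The isomorphism classes of $\aleph_1$-saturated models of $T$ of
  density character $\lambda$ are in bijection with the uncountable
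  cardinals $\kappa$ such that $\kappa^{\aleph_0} = \lambda$.
  In particular:
  \begin{enumerate}
  \item For every infinite $\mu$ there is exactly one such model of
    density character $(\mu^{\aleph_0})^+$.
  \item For every uncountable $\mu$ of countable cofinality there are
    at least two of density character $\mu^{\aleph_0}$, and none of
    density character $\mu$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first assertion is Theorem~\ref{thm:Saturated}.
  If $\lambda = (\mu^{\aleph_0})^+$ then
  $\lambda^{\aleph_0} = \lambda$ by Hausdorff's formula, while
  $\kappa^{\aleph_0} \leq \mu^{\aleph_0}$ for $\kappa < \lambda$.
  If $\mu$ has countable cofinality then $\mu < \mu^{\aleph_0}$.
  So $\mu$ and $\mu^{\aleph_0}$ are distinct solutions of
  $\kappa^{\aleph_0} = \mu^{\aleph_0}$, and
  $\kappa^{\aleph_0} = \mu$ has no solution.
\end{proof}

Multiplication entered the proof of unidimensionality through
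Lemma~\ref{lem:Affine}.
It provides a single definable family of maps which identifies balls
of all radii.
We do not know whether a field is unavoidable.

\begin{qst}
  Does every countable unidimensional continuous theory which is not
  superstable interpret a densely valued metric field?
\end{qst}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
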